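\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}

\title[Distinct character degrees]{A Short Proof of Loukaki's Theorem on Distinct Character Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loukaki described the finite solvable groups $G$ with a minimal normal subgroup $N$ for which no two irreducible characters of $G$ that are nontrivial on $N$ have the same degree. Her proof rests on a theorem of Berkovich, Isaacs and Kazarin and on Kuisch's work on Camina pairs. We derive her description, including the theorem of Berkovich, Isaacs and Kazarin behind it, from textbook results alone.
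\end{abstract}

\maketitle

\section{Introduction}

All groups in this note are finite. Given $1\ne N\unlhd G$, denote by $\Irr(G|N)$ the set of those $\chi\in\Irr(G)$ whose kernel does not contain $N$. Following \cite{lou}, the pair $(G,N)$ is said to have \emph{property (D)} when no two members of $\Irr(G|N)$ have equal degrees. The case $N=G'$ was settled by Berkovich, Chillag and Herzog \cite{bch}: only extraspecial $2$-groups and certain doubly transitive Frobenius groups occur.

Loukaki \cite[Theorem A]{lou} treated minimal normal subgroups of solvable groups. Our purpose is to give a short, self-contained proof of her theorem. (Camina pairs are defined in Section 2.)

\begin{thmA}
Let $N$ be a minimal normal subgroup of the solvable group $G$, with $|N|=p^n$ and $p$ prime. Suppose that $(G,N)$ has property (D). Then $(G,N)$ is a Camina pair, $G$ has no other minimal normal subgroup, $O_{p'}(G)=1$, and every Hall $p'$-subgroup of $G$ acts Frobeniusly on $N$. If $N<G$, then one of the following holds.
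\begin{enumerate}
\item $|G|=2^{2m+1}$ with $m\ge1$, and $N=Z(G)$ has order $2$. Exactly one irreducible character of $G$ is faithful, and its degree is $2^m$.
\item $G$ is a Frobenius group with kernel $N$, and a complement has order $p^n-1$ and is transitive on $N^{\#}$. Exactly one irreducible character of $G$ is faithful, and its degree is $p^n-1$.
\item $G$ is not nilpotent and is not a Frobenius group with kernel $N$. Moreover $Z(G)=O_{p'}(G)=1$, and $(O^{p'}(G),N)$ is a Camina pair.
\end{enumerate}
Conversely, all pairs of type (1) or (2) have property (D). A pair of type (3) has property (D) if and only if it is a Camina pair and the $G$-orbits on $\Irr(N)\setminus\{1_N\}$ have distinct sizes.
\end{thmA}

The wording differs from that of \cite{lou} in two respects, both concerning type (3). The words ``with kernel $N$'' occur in the proof given there but not in the statement. Also, (3) is listed there as sufficient for (D), although only necessity is proved; we have supplied the exact condition. The examples in Remark \ref{examples} show that both changes are forced.

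The proof in \cite{lou} quotes Kuisch's structure theorem for solvable Camina pairs \cite[Theorem B]{ku}, as well as Theorem E and Corollary 4.5 of Berkovich, Isaacs and Kazarin \cite{bik}. The real difficulty lies in Theorem E, which reads as follows.

\begin{thm}[Berkovich, Isaacs and Kazarin]\label{thm1}
Let $N$ be a normal $p$-subgroup of the solvable group $G$, and let $\theta\in\Irr(N)$ be $G$-invariant. If no two irreducible characters of $G$ above $\theta$ have equal degrees, then $G$ is a $p$-group and has only one irreducible character above $\theta$.
\end{thm}

This confirms a special case of a conjecture of Higgs \cite{higgs}. We assume none of these results. Theorem A is deduced from Theorem \ref{thm1} in Section 2, and Theorem \ref{thm1} is proved in Section 3. Neither proof uses induction on the group order.

The idea of turning distinct degrees into distinct orbit sizes on a group of linear characters is not new. It is used in Section 3 of \cite{lou}, and irreducible actions of $2$-groups with distinct orbit sizes are analyzed in \cite[Theorem 3.4]{bik}, where three possibilities arise, one of them on a space of order $81$. We avoid that analysis. The familiar device of normalizing a determinant leads in one step to an action of a $p$-group in which one character is fully ramified in \emph{every} vector stabilizer. All orbit sizes are then squares. After counting three invariant sets we are left with a cyclic or quaternion section, over which invariant characters extend. The results of \cite{bik} are quoted here from the account in \cite{lou}. We have not seen their original proofs, and individual steps of Section 3 may have counterparts there.

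\section{The structure of pairs with property (D)}

If $G$ acts on a set containing $x$, then $G(x)$ denotes the stabilizer of $x$. Let $K\unlhd G$ and $\varphi\in\Irr(K)$. The set of irreducible characters of $G$ above $\varphi$ is written $\Irr(G|\varphi)$. We call $\varphi$ \emph{fully ramified} in $G$ if it is $G$-invariant and $|\Irr(G|\varphi)|=1$. Clifford's theorem and the Clifford correspondence \cite[6.2, 6.11]{is} are used freely.

For $1\ne N\unlhd G$, we call $(G,N)$ a \emph{Camina pair} if each coset $xN\ne N$ lies in a single conjugacy class of $G$. The next two lemmas are standard, and the second goes back to Camina \cite{cam}.

\begin{lemma}\label{one}
Let $K\unlhd G$ and $\varphi\in\Irr(K)$.

(a) If $\Irr(G|\varphi)=\{\chi\}$, then $\chi$ vanishes off $K$, the index $|G(\varphi):K|$ is a square, and
\begin{equation}\label{deg}\tag{$*$}
\chi(1)^2=\varphi(1)^2\,|G:K|\,|G:G(\varphi)|.
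\end{equation}

(b) If $G/K$ is a $p$-group and the members of $\Irr(G|\varphi)$ have distinct degrees, then $|\Irr(G|\varphi)|=1$.
\end{lemma}

\begin{proof}
(a) We have $\varphi^G=e\chi$ for some integer $e$, so $\chi$ vanishes off $K$. Also $e\chi(1)=|G:K|\varphi(1)$ and $\chi(1)=e|G:G(\varphi)|\varphi(1)$. These equations give \eqref{deg} and $|G(\varphi):K|=e^2$.

(b) By the Clifford correspondence we may take $\varphi$ to be $G$-invariant. Then $|G:K|=\sum(\chi(1)/\varphi(1))^2$, summed over $\chi\in\Irr(G|\varphi)$. Each ratio $\chi(1)/\varphi(1)$ divides $|G:K|$ by \cite[11.29]{is}, so the terms are distinct powers of $p$. By uniqueness of expansions in base $p$, there is only one term.
\end{proof}

\begin{lemma}\label{camina}
Let $1\ne N\unlhd G$. Then $(G,N)$ is a Camina pair if and only if $|\Irr(G|\lambda)|=1$ for every nonprincipal $\lambda\in\Irr(N)$.
\end{lemma}

\begin{proof}
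If the second condition holds, the members of $\Irr(G|N)$ vanish off $N$ by Lemma \ref{one}(a). So every irreducible character of $G$ is constant on each coset $xN\ne N$, and such a coset lies in one class.

Conversely, let $(G,N)$ be a Camina pair, and let $\rho$ be a representation affording $\chi\in\Irr(G|N)$. Since $\sum_{y\in N}\rho(y)=0$, we get $|N|\chi(x)=\sum_{y\in N}\chi(xy)=0$ for $x\notin N$. Two irreducible characters above the same nonprincipal $\lambda$ are proportional on $N$. They are therefore proportional on $G$, and hence equal.
\end{proof}

We now deduce Theorem A from Theorem \ref{thm1}. The proof of the latter will use nothing from this section except Lemma \ref{one}.

\begin{proof}[Proof of Theorem A]
Put $J=O^{p'}(G)$. In Steps 1--3 we assume property (D), and $\lambda$ denotes an arbitrary nonprincipal linear character of $N$.

\begin{step}
$G(\lambda)$ is a $p$-group, and both $(G,N)$ and $(J,N)$ are Camina pairs.
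\end{step}

The members of $\Irr(G(\lambda)|\lambda)$ induce to different members of $\Irr(G|N)$, so their degrees are distinct. By Theorem \ref{thm1}, $G(\lambda)$ is a $p$-group with only one irreducible character above $\lambda$. Since $J$ contains every $p$-subgroup of $G$, we have $J(\lambda)=G(\lambda)$. Thus $|\Irr(G|\lambda)|=|\Irr(J|\lambda)|=1$, and Lemma \ref{camina} applies.

\begin{step}
$G$ has no minimal normal subgroup other than $N$, we have $O_{p'}(G)=1$, and every $p'$-subgroup of $G$ acts Frobeniusly on $N$.
\end{step}

If a normal subgroup contains some $x\notin N$, then it contains $xN$ by Step 1, and so it contains $N$. This gives the first two assertions. If a $p'$-element $x\ne1$ commuted with some $y\in N^{\#}$, then the conjugate elements $x$ and $xy$ would have different orders. This gives the third.

\begin{step}
If $N<G$, then (1), (2) or (3) holds.
\end{step}

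By Step 2, the faithful irreducible characters of $G$ are exactly the members of $\Irr(G|N)$.

Suppose $Z(G)\ne1$. Then $N\le Z(G)$, so $G=G(\lambda)$ is a $p$-group. The $|N|-1$ choices of $\lambda$ lie under different irreducible characters of $G$, all of degree $|G:N|^{1/2}$ by \eqref{deg}. Hence $|N|=2$ and $\Irr(G|N)=\{\chi\}$, where $\chi(1)=2^m$ and $|G|=2^{2m+1}$ for some $m\ge1$. Since $\chi$ vanishes off $N$ but nowhere on $Z(G)$, we have $Z(G)=N$. This is (1).

Suppose $G$ is a Frobenius group with kernel $N$. The characters $\lambda^G$ are then irreducible of degree $|G:N|$, so they all coincide. Thus the $\lambda$ form one orbit, and $|G:N|=p^n-1$. A complement acts semiregularly on $N^{\#}$, and therefore transitively. This is (2).

In the remaining case $Z(G)=1$, so $G$ is not nilpotent, and (3) follows from Steps 1 and 2. Note that $N<J$ here. Otherwise $N$ would be a Sylow subgroup of $G$, and by Step 2 it would be a Frobenius kernel.

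\begin{step}
The converse assertions hold.
\end{step}

In (1) and (2), $N$ is the only minimal normal subgroup of $G$. So $\Irr(G|N)$ consists of the one faithful irreducible character, and (D) holds. Next, let $(G,N)$ be a Camina pair. By Lemma \ref{camina}, the members of $\Irr(G|N)$ correspond bijectively to the $G$-orbits on $\Irr(N)\setminus\{1_N\}$. By \eqref{deg}, an orbit of size $t$ corresponds to a character of degree $(t|G:N|)^{1/2}$. So (D) holds exactly when the orbit sizes are distinct. Together with Step 1, this proves the last assertion.
\end{proof}

\begin{remark}\label{examples}
For a finite field $F$, let $P$ be the group $F^3$ with product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'),$$
and let $N=Z(P)=\{(0,0,c):c\in F\}$. The commutator of the two factors above is $(0,0,ab'-a'b)$, so $(P,N)$ is a Camina pair.

First let $|F|=5$, and extend $P$ by the involution $(a,b,c)\mapsto(-a,b,-c)$. The resulting group $G$ is neither nilpotent nor Frobenius, $Z(G)=O_{5'}(G)=1$, and $O^{5'}(G)=P$. Yet $\Irr(G|N)$ consists of two characters of degree $10$. So (3) alone does not imply (D).

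Next let $|F|=4$, and extend $P$ by $(a,b,c)\mapsto(\omega a,\omega b,\omega^2c)$, where $\omega\in F^\times$ has order $3$. Now $N$ is minimal normal and $\Irr(G|N)$ consists of one character, of degree $12$. So (D) holds, while $G$ is a Frobenius group with kernel $P>N$. Thus (3) cannot exclude all Frobenius groups.
\end{remark}

\section{Distinct degrees above a character of a normal $p$-subgroup}

We need the following textbook facts.
\begin{enumerate}
\item[(T1)] Let $K\unlhd G$, and let $\varphi\in\Irr(K)$ be $G$-invariant. If $|G:K|$ is coprime to $\varphi(1)$ and to the order of $\det\varphi$, then $\varphi$ extends to $G$ \cite[8.16]{is}.
\item[(T2)] Let $K\unlhd G$, and let $\varphi\in\Irr(K)$ be $G$-invariant. If $G/K$ is cyclic or generalized quaternion, then $|\Irr(G|\varphi)|=|\Irr(G/K)|$. Indeed, $G/K$ has trivial Schur multiplier \cite[V, \S25]{hu}, so $\varphi$ extends to $G$ and Gallagher's theorem applies \cite[11.7, 6.17]{is}.
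\item[(T3)] A $p$-group whose abelian normal subgroups are all cyclic has a cyclic subgroup of index at most $2$ \cite[5.4.10]{go}.
\item[(T4)] A $p$-group acting Frobeniusly on a nonzero finite vector space is cyclic or generalized quaternion \cite[10.3.1]{go}.
\end{enumerate}
Actions on vector spaces are linear, and $W^{\#}=W\setminus\{0\}$. The first lemma is a well-known consequence of (T3).

\begin{lemma}\label{prim}
Let a $p$-group $P$ act irreducibly on a finite vector space $W$, with kernel $C$. Then either $W$ is a direct sum of $p$ nonzero subspaces permuted transitively by $P$, or $|P(w):C|\le2$ for all $w\in W^{\#}$.
\end{lemma}

\begin{proof}
We may assume $C=1$. Suppose $P$ has a noncyclic abelian normal subgroup $E$. Since $E$ has no faithful irreducible module, $W_E$ has more than one homogeneous component, and $P$ permutes the components transitively. A maximal subgroup of $P$ containing the stabilizer of a component is normal of index $p$, and it has $p$ orbits on the components. Summing over each orbit gives the required decomposition.

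Otherwise, by (T3), $P$ has a cyclic subgroup $A$ of index at most $2$. For $w\in W^{\#}$, the group $A(w)$ is normal in $P$ and fixes a nonzero vector, so it fixes all of $W$. Hence $A(w)=1$ and $|P(w)|\le2$.
\end{proof}

The next lemma deals with the second alternative.

\begin{lemma}\label{small}
Let $K\unlhd R$, where $R/K$ is a $p$-group acting on a finite vector space $W\ne0$, and put $C=C_R(W)$. Let $\varphi\in\Irr(K)$ be $R$-invariant, with $k=|\Irr(R|\varphi)|\le2$. Suppose that, for all $w\in W^{\#}$, we have $|R(w):C|\le2$ and $\varphi$ is fully ramified in $R(w)$. Then every $R$-orbit on $W$ has size at most $k$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Irr(C|\varphi)$, put $I=R(\xi)$, and let $w\in W^{\#}$. The group $R$ permutes $\Irr(C|\varphi)$. All members of this set lie under the one member of $\Irr(R(w)|\varphi)$, so $R(w)$ is already transitive on it. Hence $R=I\,R(w)$.

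By Lemma \ref{one}(a), applied to $\xi$ and $R(w)$, the index $|I(w):C|$ is a square. It is at most $2$, so $I(w)=C$. Therefore
$$|R:R(w)|=|I:I(w)|=|I:C|.$$
As $w$ was arbitrary, $I/C$ acts Frobeniusly on $W$. Now (T4), (T2) and the Clifford correspondence give
$$|\Irr(I/C)|=|\Irr(I|\xi)|=|\Irr(R|\xi)|\le k.$$
A group with at most two conjugacy classes has as many elements as classes, so $|I:C|\le k$.
\end{proof}

These two lemmas yield the main step.

\begin{lemma}\label{orbits}
Let $K\unlhd Q$, where $Q/K$ is a $p$-group acting on a finite vector space $V\ne0$. Suppose that $\varphi\in\Irr(K)$ is fully ramified in $Q(v)$ for every $v\in V$, including $v=0$. Then two different $Q$-orbits on $V$ have the same size.
\end{lemma}

\begin{proof}
Suppose that the orbit sizes are distinct. Passing to a submodule, we may take $V$ to be irreducible. By Lemma \ref{one}(a), both $|Q:K|$ and $|Q(v):K|$ are squares, so every orbit size is a square. The orbit sizes are also distinct powers of $p$, so uniqueness of expansions in base $p$ gives the following.
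\begin{itemize}
\item[($\dagger$)] A $Q$-invariant subset of $V$ whose size is a power of $p$ is a single orbit, and its size is a square.
\end{itemize}

If the second alternative of Lemma \ref{prim} holds for $V$, then Lemma \ref{small}, with $R=Q$ and $k=1$, shows that all orbits have size $1$. This is impossible, since $V\ne0$. Hence
$$V=W\oplus W^g\oplus\dots\oplus W^{g^{p-1}},$$
where the stabilizer $R$ of the subspace $W$ is normal of index $p$ in $Q$, and $g\in Q\setminus R$.

Let $X$ be any $R$-orbit on $W^{\#}$. Its size $s$ is a power of $p$. The sets
$$X\cup X^g\cup\dots\cup X^{g^{p-1}}\qquad\text{and}\qquad X+X^g+\dots+X^{g^{p-1}}$$
are $Q$-invariant and disjoint, of sizes $ps$ and $s^p$. By ($\dagger$), these sizes are different squares. Since $ps$ is a square, $s$ is an odd power of $p$. Since $s^p$ is a square, $p=2$. Since $2s\ne s^2$, we have $s>2$.

Suppose $Y\ne X$ is another $R$-orbit on $W^{\#}$. Its size $t$ is also an odd power of $2$. Then the $Q$-invariant set
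$$(X+Y^g)\cup(Y+X^g)$$
has size $2st$, again an odd power of $2$, contrary to ($\dagger$). So $R$ is transitive on $W^{\#}$.

In particular, $W$ is irreducible for $R$. The first alternative of Lemma \ref{prim} fails for $W$, as the nonzero vectors of the summands would form a proper $R$-invariant subset of $W^{\#}$. Thus $|R(w):C_R(W)|\le2$ for all $w\in W^{\#}$. For such $w$ we have $R(w)=Q(w)$, so $\varphi$ is fully ramified in $R(w)$. Finally, the members of $\Irr(R|\varphi)$ all lie under the one member of $\Irr(Q|\varphi)$, so there are at most $|Q:R|=2$ of them. Lemma \ref{small} now gives $s\le2$, a contradiction.
\end{proof}

It remains to produce the situation of Lemma \ref{orbits} from a counterexample to Theorem \ref{thm1}. We write $\Lin(K)$ for the group of linear characters of $K$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{one}(b), it suffices to show that $G$ is a $p$-group. Suppose it is not, and put $K/N=O^p(G/N)$. This is a nontrivial solvable group with no quotient of order $p$. So for some prime $q\ne p$ the group
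$$V=\{\nu\in\Lin(K/N):\nu^q=1\}$$
is nontrivial. We view $V$ as a vector space over $\mathbb F_q$ on which the $p$-group $G/K$ acts.

Let $S/N$ be a Sylow $q$-subgroup of $K/N$. By (T1), $\theta$ extends to $S$. An extension induces to a character of $K$ of degree prime to $q$, so some $\varphi\in\Irr(K|\theta)$ has degree $d$ prime to $q$. Let $\delta$ be the $q$-part of $\det\varphi$ in the group $\Lin(K)$. It is trivial on the $p$-group $N$. Choose $j$ with $\delta^{jd}=\delta^{-1}$ and replace $\varphi$ by $\delta^j\varphi$. Then $\varphi$ still lies above $\theta$, and $\det\varphi$ has order prime to $q$.

For $\nu\in V$, the $q$-part of $\det(\nu\varphi)$ is now $\nu^d$, and this determines $\nu$. Consequently, for $\nu,\mu\in V$ and $g\in G$,
\begin{equation}\label{conj}\tag{$**$}
(\nu\varphi)^g=\mu\varphi\quad\Longleftrightarrow\quad \nu^g=\mu\ \text{ and }\ \varphi^g=\varphi.
\end{equation}
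Put $Q=G(\varphi)$, so that $G(\nu\varphi)=Q(\nu)$. Since $\Irr(G|\nu\varphi)\subseteq\Irr(G|\theta)$, Lemma \ref{one} shows that $\Irr(G|\nu\varphi)$ has a single member $\chi_\nu$, and that
$$\chi_\nu(1)^2=d^2\,|G:K|\,|G:Q|\,|Q:Q(\nu)|.$$
If the $Q$-orbits of $\nu$ and $\mu$ have equal size, then $\chi_\nu$ and $\chi_\mu$ have equal degree, and so they coincide. Then $\nu\varphi$ and $\mu\varphi$ are $G$-conjugate, and by \eqref{conj}, $\nu$ and $\mu$ are $Q$-conjugate. Hence the $Q$-orbits on $V$ have distinct sizes.

On the other hand, by (T1) each $\nu\in V$ extends to a linear character of $Q(\nu)$. Multiplication by this extension is a bijection from $\Irr(Q(\nu)|\varphi)$ onto $\Irr(Q(\nu)|\nu\varphi)$. The latter set has one member, namely the Clifford correspondent of $\chi_\nu$. So $\varphi$ is fully ramified in $Q(\nu)$ for every $\nu\in V$. This contradicts Lemma \ref{orbits}.
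\end{proof}

\begin{remark}
Solvability was needed only to find a prime $q$ with $V\ne1$. If it is dropped from the hypotheses of Theorem \ref{thm1}, the same argument shows that $O^p(G/N)$ is perfect.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bch} Y. Berkovich, D. Chillag and M. Herzog, \emph{Finite groups in which the degrees of the nonlinear irreducible characters are distinct}, Proc. Amer. Math. Soc. \textbf{115} (1992), 955--959.

\bibitem{bik} Y. Berkovich, I. M. Isaacs and L. Kazarin, \emph{Groups with distinct monolithic character degrees}, J. Algebra \textbf{216} (1999), 448--480.

\bibitem{cam} A. R. Camina, \emph{Some conditions which almost characterize Frobenius groups}, Israel J. Math. \textbf{31} (1978), 153--160.

\bibitem{go} D. Gorenstein, \emph{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{higgs} R. J. Higgs, \emph{On projective characters of the same degree}, Glasgow Math. J. \textbf{40} (1998), 431--434.

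\bibitem{hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{ku} E. B. Kuisch, \emph{Sylow $p$-subgroups of solvable Camina pairs}, J. Algebra \textbf{156} (1993), 395--406.

\bibitem{lou} M. Loukaki, \emph{On distinct character degrees}, arXiv:2201.07062.

\end{thebibliography}

\end{document}
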